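\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}
\newcommand{\op}[1]{\mathit{#1}}
\newcommand{\front}{\op{front}}
\newcommand{\pin}{\op{in}}
\newcommand{\pout}{\op{out}}
\newcommand{\pmid}{\op{mid}}

\title{The Cost of Best-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
With a Fibonacci or hollow heap, Dijkstra's algorithm finds the vertices that can be reached from a source before a deadline in $O(m+n\log n)$ time, where $n$ counts these vertices and $m$ the arcs leaving them. It needs only monotone arrival times, and it inspects no other arcs. The logarithm pays for a sorted order that the problem does not ask for, and recent algorithms reduce it to roughly $\sqrt{\log n}$ per arc. We prove that in this setting the reduction can go no further. When arcs are monotone black boxes, every algorithm, even a randomized one, needs $\Omega(\min\{m\sqrt{\log n},\,m+n\log n\})$ operations. We match this bound for all $m\ge n\log\log n$. In particular, the heap bound is optimal exactly when $m=\Omega(n\sqrt{\log n})$. For ordinary non-negative lengths we prove an $\Omega(\sqrt{mn\log n})$ bound for searches that compute only lengths of walks from the source.
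\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{network} is a finite directed graph with a source and a real \emph{deadline} $\Delta>0$. Each arc $e$ has a non-decreasing function $f_e$ with $f_e(x)\ge x$: one who enters $e$ at time $x$ leaves it at time $f_e(x)$. An ordinary arc of length $w\ge0$ has $f_e(x)=x+w$. Let $d(v)$ be the earliest time at which $v$ can be reached if we leave the source at time $0$. The \emph{ball} is the set of vertices with $d(v)<\Delta$.

A \emph{search} starts out holding the source and the times $0$ and $\Delta$. It learns about the network through three operations:
\begin{description}
\item[$\op{read}(v,k)$:] For a held vertex $v$, obtain its out-degree, its $k$th outgoing arc, and the head of that arc.
\item[$\op{evaluate}(e,x)$:] For a held arc $e$ and any held time $x$, obtain the time $f_e(x)$.
\item[$\op{compare}(x,y)$:] For held times $x$ and $y$, learn whether $x<y$, $x=y$, or $x>y$.
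\end{description}
Times are opaque. Vertices are named in order of discovery, so a search recognizes a vertex that it has seen before. In the \emph{$(n,m)$-search problem}, where $m\ge n$, we are promised that the ball has at most $n$ vertices and that at most $m$ arcs have their tails in it. The search must output the ball, as a set of held vertices, in any order. Our lower bounds count only the three operations, and they apply to randomized searches that succeed with probability at least $1/2$. Our upper bound is deterministic and counts all computation.

Dijkstra's algorithm \cite{Dij} works for arbitrary networks \cite{Dreyfus}. With Fibonacci heaps \cite{FT} it solves the problem in $O(m+n\log n)$ time. This is a principal reason for wanting heaps with constant-time \emph{decrease-key}, of which the hollow heap of Hansen, Kaplan, Tarjan, and Zwick \cite{HKTZ} is a particularly simple one. The bound cannot be improved if the vertices must be listed by distance; see \cite{HHRTT} for a much stronger statement.

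Without that requirement it can be improved. For directed graphs with ordinary lengths, Duan, Mao, Mao, Shu, and Yin \cite{DMMSY} computed all distances in $O(m\log^{2/3}n)$ time. Duan, Mao, Shu, and Yin \cite{DMSY} reduced this to $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$, and Grishin and Zabokritskiy \cite{GZ} obtained $O(n\sqrt{\log n}(\log\log n)^{1/4})$ for $m=O(n)$. See \cite{GH} for further recent results. These bounds raise two questions. Is the factor $\sqrt{\log n}$ inherent? And is there any density at which the heap bound is both superlinear and optimal? For searches the answer to both is yes.

\begin{theorem}\label{thm:main}
The $(n,m)$-search problem requires $\Omega(\min\{m\sqrt{\log n},\,m+n\log n\})$ operations.
\end{theorem}

A \emph{label search} is a search in which every held time other than $\Delta$ is the arrival time of a known walk from the source: it may evaluate $e$ only at the arrival time of a walk that ends at the tail of $e$. Dijkstra's algorithm is a label search. The algorithms of \cite{DMMSY,DMSY} also obtain their numbers in this way. For label searches, ordinary lengths are already hard.

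\begin{theorem}\label{thm:lengths}
On networks with ordinary lengths, a label search requires $\Omega(m+\sqrt{mn\log n})$ operations to solve the $(n,m)$-search problem.
\end{theorem}

\begin{theorem}\label{thm:upper}
Given $n$ and $m$, a deterministic label search finds the ball of an arbitrary network, with its arrival times, in $O(\min\{m\sqrt{\log n}+\sqrt{mn\log n\log\log n},\ m+n\log n\})$ time.
\end{theorem}

\begin{corollary}
For $m\ge n\log\log n$, the complexity of the $(n,m)$-search problem is
\[\Theta\bigl(\min\{m\sqrt{\log n},\ m+n\log n\}\bigr).\]
Dijkstra's algorithm with a hollow heap is asymptotically optimal if $m=\Omega(n\sqrt{\log n})$, and is not if $m=o(n\sqrt{\log n})$. For $m=O(n)$, both lower bounds are tight to within a factor $O(\sqrt{\log\log n})$.
\end{corollary}

The lower bounds are our main contribution. Theorem~\ref{thm:upper} adapts the method of \cite{DMSY} to searches and to arbitrary monotone functions. We know of no earlier superlinear lower bound for this problem when the output is unordered. The closest results are those of Pettie \cite{Pettie}, for algorithms based on a component hierarchy, and of Karger, Koller, and Phillips \cite{KKP}, for all-pairs algorithms that compare paths. We do \emph{not} prove a superlinear bound for computing all distances in a fully given graph with unrestricted additions.

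Neither the size of the output nor the cost of checking it explains our bounds, since both are linear. The cost comes from key decreases. In our networks a typical vertex has its tentative time decreased $r$ times. After each decrease the search must find out whether the vertex has become the way into an unexplored part of the ball. It can scan the $b$ arcs of the vertex again, or it can spend $b$ comparisons ranking the vertex among its competitors. We show that nothing cheaper works. There is room for $rb=\Theta(\log n)$, and the vertex accounts for only $r+b$ arcs. Taking $r=b$ gives $\sqrt{\log n}$ operations per arc.

Section~\ref{sec:game} isolates this trade-off as a game. Sections~\ref{sec:monotone} and~\ref{sec:lengths} embed the game in networks and prove Theorems~\ref{thm:main} and~\ref{thm:lengths}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:limits} discusses which features of the model the lower bounds need. We write $\lg$ for the binary logarithm and assume that $n$ is sufficiently large.

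\section{A guessing game}\label{sec:game}

Fix integers $b\ge400$ and $r\ge1$. Let $M=2^{rb}$, let $N\ge M^4$, and let $Q=Nrb/100$. Consider the complete $2^b$-ary tree of height $r$. We call its nodes \emph{blocks}. It has $M$ leaves and fewer than $2M$ blocks.

A \emph{draw} is made as follows. Each of $N$ \emph{items} $i$ receives an independent, uniformly random leaf $a(i)$, its \emph{address}. We view an address as $r$ digits of $b$ bits each. Let $I(z)$ be the set of items whose address is a descendant of $z$, possibly $z$ itself. Each non-root block $z$ with $I(z)\ne\emptyset$ then receives an independent, uniformly random \emph{secret} $(i,g)\in I(z)\times\{1,\dots,b\}$. We say that $i$ \emph{leads} $z$. The draw is \emph{regular} if $|I(z)|\ge N/(2M)$ for every $z$ and no item leads two blocks.

Blocks are \emph{open} or \emph{closed}, and initially only the root is open. When a block $z$ opens, the player is told $z$, its secret, and $I(z)$. If $a(i)$ is closed, the \emph{front} of $i$, denoted $\front(i)$, is the highest closed block on the path to $a(i)$. Only fronts ever open, so every ancestor of an open block is open. The player may make $Q$ moves of the following kinds, the last two only on items that have fronts:
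\begin{description}
\item[$\op{ask}$:] Obtain the answer to any yes/no question about the addresses.
\item[$\op{probe}(i,g)$:] Learn whether $(i,g)$ is the secret of $\front(i)$. If so, this block opens.
\item[$\op{match}(i,i')$:] For $i\ne i'$, learn whether $\front(i)=\front(i')$. If so, the match \emph{succeeds}, and the $2b$ pairs $(i,g)$ and $(i',g)$ are probed for free, stopping if the block opens.
\end{description}
In addition, the player may \emph{point} at an item up to $Q/M^3$ times. Pointing has no response. The player \emph{wins} by opening every block or by pointing at the leader of a block that is closed at the time.

It suffices to analyze deterministic players. We first show that free probes are not really free. Call a successful match \emph{fresh} if at least one of its items has been in no earlier successful match while having its current front. Only fresh matches probe new pairs. The proof is an encoding argument, in the manner of \cite{GT}.

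\begin{lemma}\label{lem:fresh}
With probability at least $1-2^{-Nr}$, there are fewer than $X=(Q+3Nr)/b$ fresh matches.
\end{lemma}

\begin{proof}
For each fresh match, choose one of its items $i$ that has been in no earlier successful match with this front. \emph{Flag} the $j$th digit of $a(i)$, where $j$ is the depth of the front. Different fresh matches flag different digits. The $j$th digit of the other item is equal to the flagged one, and it is either flagged earlier or never flagged.

Encode the addresses by writing down:
\begin{enumerate}
\item the secrets, in at most $2M\lceil\lg(Nb+1)\rceil\le N$ bits;
\item the answers to all ask and match moves, in at most $Q$ bits;
\item which digits are flagged, in $Nr$ bits;
\item the unflagged digits, in $b$ bits each.
\end{enumerate}
A decoder replays the game. At a fresh match it copies the flagged digit from the other item, whose digit it already knows. The answer to $\op{probe}(i,g)$ is yes exactly when $(i,g)$ is the secret of a child of the lowest open block containing $i$, and the decoder can check this.

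When a block $z$ of depth $j$ opens, the decoder must produce $I(z)$. Every flagged $j$th digit of an item in $I(z)$ has already been copied, since the corresponding match took place while $z$ was closed. Thus $I(z)$ consists of the items of the parent block whose $j$th digit is known and equals that of $z$. At the end of the game all digits are known.

Hence the number of address assignments for which some choice of secrets gives at least $X$ fresh matches is at most
\[2^{N+Q+Nr+(Nr-X)b}\le 2^{Nrb-Nr}.\]
There are $2^{Nrb}$ equally likely assignments.
\end{proof}

\begin{theorem}\label{thm:game}
The probability that the draw is irregular or the player wins is less than $1/4$.
\end{theorem}

\begin{proof}
By Chebyshev's inequality, a given leaf has fewer than $N/(2M)$ items with probability at most $4M/N$. The probability that some leaf does is at most $4/M^2$. Suppose none does. Two blocks can share a leader only if one is an ancestor of the other. There are at most $2Mr$ such pairs, and each shares a leader with probability at most $2M/N$. So the draw is irregular with probability at most $(4+4r)/M^2$.

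Fix a non-root block $z$, addresses with no small leaf, and all secrets except that of $z$. Play the game with every probe of $z$ answered no. This play does not depend on the secret of $z$, and the real play agrees with it until $z$ opens. We draw two conclusions.

First, the player points at the leader of $z$ while $z$ is closed with probability at most $(Q/M^3)/|I(z)|\le rb/(50M^2)$. The sum over all blocks is at most $rb/(25M)$.

Second, give $z$ the weight $b|I(z)|$, the number of its possible secrets. Call $z$ \emph{lucky} if it opens after at most a tenth of these have been probed. Then $z$ is lucky with probability at most $1/10$. The non-root blocks have total weight $Nrb$. By Markov's inequality, the lucky blocks have at least half of this weight with probability at most $1/5$.

If they have less than half and all blocks open, then at least $Nrb/20$ distinct probes were made, where probes of different blocks count as distinct. But outside the exceptional event of Lemma~\ref{lem:fresh}, the number of distinct probes is less than
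\[Q+2bX=3Q+6Nr\le 0.045\,Nrb.\]
The probability in the theorem is therefore at most $1/5+(4+4r)/M^2+rb/(25M)+2^{-Nr}<1/4$.
\end{proof}

\section{Monotone arcs}\label{sec:monotone}

We turn each regular draw into a network. Traverse the tree of blocks depth-first and assign consecutive integers, starting from $0$, to the following events: entering a block $z$, visiting it if it is a leaf, and leaving it. Call these \emph{positions} $\pin(z)$, $\pmid(z)$, and $\pout(z)$. The \emph{range} of $z$ is $[\pin(z),\pout(z)]$. We shall repeatedly use two facts: distinct fronts have disjoint ranges, and the range of a front contains no position of an open block.

A \emph{delivery} is a pair $(i,y)$ such that $y$ is not a leaf, $i\in I(y)$, and $i$ leads neither $y$ nor an ancestor of $y$. There are at most $Nr$ deliveries. If $z$ is the child of $y$ containing $i$, the position of the delivery is
\[p(i,y)=\begin{cases}\pin(z)&\text{if $i$ leads $z$,}\\ \pout(z)&\text{otherwise.}\end{cases}\]
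Once $y$ is open the player knows all deliveries $(i,y)$. Such a delivery is \emph{resolved} if $z$ is open too, and then the player knows its position. Otherwise $z=\front(i)$, and the position is one of the two ends of the range of this front.

Let $\theta_i=\pin(z)$ if $i$ leads $z$, and let $\theta_i=\pin(a(i))$ if $i$ leads no block. Every delivery to $i$ has position at least $\theta_i$. Equality holds only for the delivery to the leader of a block from the parent of that block.

The network has a \emph{hub} $u_z$ for each block $z$ and a vertex $v_i$ for each item $i$. The source is the hub of the root, and $\Delta=\pout(\text{root})$. The arcs are as follows.
\begin{itemize}
\item Each delivery $(i,y)$ is an arc from $u_y$ to $v_i$ with function $\max\{x,p(i,y)\}$. The arcs of a hub are listed in order of item.
\item Each pair $(i,g)$, $1\le g\le b$, has its own \emph{corridor}, a path of $M^3$ arcs with the identity function. If $(i,g)$ is the secret of $z$, the last vertex of the corridor is $u_z$. Otherwise the corridor is a dead end.
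\item The $g$th arc of $v_i$, the \emph{gate} $(i,g)$, leads to the first vertex of that corridor. It \emph{passes} time $x$ if $x<\theta_i$, or if $x=\theta_i$ and $(i,g)$ is a secret. Its value is $x$ if it passes $x$, and $\max\{x,\Delta\}$ otherwise.
\end{itemize}
All these functions are non-decreasing and satisfy $f(x)\ge x$.

\begin{lemma}\label{lem:ball}
The ball contains every hub. It has at most $5N$ vertices, with at most $N(b+r+2)$ outgoing arcs.
\end{lemma}

\begin{proof}
By induction on depth, $u_z$ is reached at time $\pin(z)$ through the leader of $z$. No walk reaches $v_i$ before $\theta_i$, so no corridor other than those of the secrets is entered before $\Delta$. The ball thus consists of the source, the $N$ vertices $v_i$, and fewer than $2M$ corridors. The bounds follow from $M^4\le N$.
\end{proof}

\begin{lemma}\label{lem:sim}
Suppose a search makes $q\le Q/3$ operations. There is a player that wins on every regular draw for which the search obtains all the hubs.
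\end{lemma}

\begin{proof}
The player runs the search and answers its operations, using at most three moves for each. The answers will be correct until the player has won.

\emph{Reads.} When the search first reads the last arc of a corridor $(i,g)$, the player points at $i$. This happens at most $q/M^3$ times. If the player has not thereby won, then $i$ leads no closed block. So either $(i,g)$ is the known secret of an open block or the corridor is a dead end, and the player knows which. It follows that the search holds only hubs of open blocks, whose arcs the player knows. All other reads have answers that do not depend on the draw.

\emph{Comparisons.} Each held time is $0$, $\Delta$, or the position of a delivery from an open block. The player represents it by that symbol. Two symbols whose values are known, or two identical symbols, are compared for free. If they are unresolved deliveries to different items, the player matches the items. After a successful match, either the common front has opened and both values are known, or both values are the right end of its range. In every remaining case, one value lies in the range of a front and the other lies outside that range. Their order then depends only on the addresses, and one ask determines it.

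\emph{Evaluations.} A corridor arc returns its argument, and a delivery arc is evaluated by one comparison. A gate $(i,g)$ returns $x$ or $\Delta$, and the player must decide whether it passes $x$.

If $i$ leads an open block or $a(i)$ is open, the player knows $\theta_i$ and knows whether $(i,g)$ is a secret. Since $\theta_i$ is a position of an open block, at most one ask is needed. Otherwise $i$ has a front $z$, and $\pin(z)\le\theta_i<\pout(z)$. There are three cases.
\begin{enumerate}
\item The symbol $x$ has a known value. This value is outside the range of $z$, so one ask suffices.
\item The symbol $x$ is the unresolved delivery to $i$ itself. Then the gate passes $x$ if and only if $(i,g)$ is the secret of $z$. One probe suffices.
\item The symbol $x$ is the unresolved delivery to an item $i'\ne i$. The player matches $i$ and $i'$. If the match fails, $x$ is outside the range of $z$ and one ask suffices. If it succeeds and $z$ stays closed, then $x=\pout(z)$ and the gate does not pass $x$. If $z$ opens, the value of $x$ is now known, and the player starts over, needing at most one ask.
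\end{enumerate}

If the search obtains all the hubs, then the player has won by pointing or all blocks are open.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Take $b=r=\lfloor\sqrt{(\lg n)/8}\rfloor$ and $N=\lfloor\min\{n/5,\ m/(2b+2)\}\rfloor$. Then $M^4\le\sqrt n\le N$. By Lemma~\ref{lem:ball}, every regular draw gives an instance of the $(n,m)$-search problem.

Suppose a search solves the problem with probability at least $1/2$ in at most $Q/3$ operations. Lemma~\ref{lem:sim} gives a randomized player that wins with probability at least $1/2$ on every regular draw. (On other draws it stops when its moves run out.) Fixing its coins suitably contradicts Theorem~\ref{thm:game}. So the number of operations exceeds
\[Q/3=\Omega(Nb^2)=\Omega(\min\{n\log n,\ m\sqrt{\log n}\}).\]
Finally, $\Omega(m)$ operations are needed when the source has $m$ arcs to distinct vertices, a random one of length $0$ and the rest of length $\Delta$. The two bounds together give the theorem.\hfill$\Box$

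\section{Ordinary lengths}\label{sec:lengths}

With ordinary lengths a search can select the shortest of $b$ gates once and for all. We therefore replace the gates by a single path of $b$ arcs. The role of the threshold $\theta_i$ is played by the length of its last arc. For this to work, we let the arrival times converge rapidly to the deadline.

Let $W=4r+5$, let $P=\pout(\text{root})$, and let $G(p)=W^{P-p}$. Set $\Delta=G(0)$. Position $p$ will correspond to time $\Delta-G(p)$. Define $\eta(\text{root})=0$, and for a block $z$ with leader $i$ define
\[\eta(z)=\Delta-G(\pin(z))+G(\pmid(a(i))).\]
The network has hubs and vertices $v_i$ as before, with the following arcs.
\begin{itemize}
\item Each delivery $(i,y)$ is an arc from $u_y$ to $v_i$ of length $\Delta-G(p(i,y))-\eta(y)$. This is positive, since it is $G(\pin(y))$ minus at most two terms $G(p)$ with $p>\pin(y)$.
\item From $v_i$ there is a path of $b$ arcs. The first $b-1$ have length $0$. The last, the \emph{heavy arc} of $i$, has length $G(\pmid(a(i)))$.
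\item The heavy arc is followed by a corridor of $M^3$ arcs of length $0$. It ends at $u_z$ if $i$ leads $z$, and is a dead end otherwise.
\end{itemize}

Consider a non-empty walk from the source whose last delivery arc is $(i,y)$. By induction on the number of deliveries, its length is
\begin{equation}\label{eq:walk}
\Delta+\sigma-G(p(i,y))+\varepsilon\,G(\pmid(a(i))).
\end{equation}
Here $\varepsilon$ is $1$ if the walk has crossed the heavy arc of $i$, and $0$ otherwise. The \emph{offset} $\sigma$ has one summand $G(\pin(z))-G(p(i',y'))\ge0$ for each earlier delivery $(i',y')$ on the walk, where $z$ is the block led by $i'$. The position $p(i',y')$ is either $\pin(z)$ or the right end of the range of a proper ancestor of $z$. The hubs along a walk have increasing depth, so there are at most $r$ summands.

It follows that $d(u_z)=\eta(z)<\Delta$. If $i$ leads no block, then every delivery to $i$ has position greater than $\pmid(a(i))$, so its corridor is outside the ball. The ball therefore contains every hub and has at most $N(b+4)$ vertices, with at most $N(b+r+2)$ outgoing arcs.

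\begin{lemma}\label{lem:sim2}
Lemma~\ref{lem:sim} holds for label searches on these networks.
\end{lemma}

\begin{proof}
Reads are answered as before. Thus all hubs on held walks belong to open blocks, and offsets involve only known positions of open blocks. The player represents each held time by its walk.

Call an unresolved delivery to $i$ \emph{tested} if all $b$ pairs $(i,g)$ have been probed at the current front of $i$. Its position is then $\pout(\front(i))$. When the search extends a walk across the heavy arc of $i$, and the last delivery of the walk is unresolved and untested, the player makes these probes. We charge them to the $b$ evaluations that carried this walk from $v_i$ across the heavy arc. Each delivery causes such probing at most once, so each evaluation is charged at most once. Afterwards the delivery is tested or resolved. Consequently, a held walk whose last delivery is unresolved and untested has $\varepsilon=0$.

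It remains to answer a comparison. The difference of two held times is a signed sum of at most $4r+4$ terms $G(p)$. Since $W>4r+4$, its sign is that of the coefficient of the least position whose terms do not cancel. If the two walks end with deliveries to distinct items $i$ and $i'$ that both have fronts, the player first matches them. If the match succeeds, each of the two deliveries is now tested or resolved.

Suppose that the last delivery $(i,y)$ of one walk is still unresolved and untested, and let $z=\front(i)$. We claim that replacing $p(i,y)$ by $\pout(z)$ does not change the sign. Consider the terms of the difference whose positions lie in the range of $z$. By (\ref{eq:walk}), the first walk contributes only the term for $p(i,y)$. For the other time there are three cases.
\begin{enumerate}
\item It is $0$ or $\Delta$, or its walk ends with a delivery to $i'\ne i$. In the last event $i'$ has a different front or no front. So the other time contributes no term in this range.
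\item Its walk ends with the same delivery. Then it has $\varepsilon=0$, and the two terms cancel.
\item Its walk ends with another delivery to $i$, which must be resolved. Then it contributes at most the term for $\pmid(a(i))$. This enters the difference with the same sign as the term for $p(i,y)$.
\end{enumerate}
In each case the terms in the range either cancel or all have one sign, wherever in the range $p(i,y)$ lies. This proves the claim.

After making the replacement in both walks as needed, every position is known or is determined by the addresses. Two asks give the sign. Thus a comparison costs at most three moves and an evaluation at most one.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:lengths}:}
The $\Omega(m)$ bound was proved above with ordinary lengths. Let $b=\lfloor\sqrt{n\lg n/(8m)}\rfloor$. If $b<400$, then $\sqrt{mn\log n}=O(m)$ and we are done. Otherwise let $r=\lfloor(\lg n)/(8b)\rfloor\ge b$ and $N=\lfloor n/(12b)\rfloor$. Then $M^4\le\sqrt n\le N$ and $N(b+4)\le n$. Since $b^2\ge n\lg n/(32m)$, also
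\[N(b+r+2)\le3Nr\le\frac{n\lg n}{32b^2}\le m.\]
As in the proof of Theorem~\ref{thm:main}, Lemma~\ref{lem:sim2} and Theorem~\ref{thm:game} show that the search needs more than $Q/3=\Omega(n\log n/b)=\Omega(\sqrt{mn\log n})$ operations.\hfill$\Box$

\section{A matching upper bound}\label{sec:upper}

For $m\ge n\sqrt{\lg n}$, Dijkstra's algorithm meets the bound of Theorem~\ref{thm:upper}, so assume $m<n\sqrt{\lg n}$. We take the recursion with bounds and truncated calls from \cite{DMMSY}. We take the grouping of the frontier along search trees from \cite{DMSY}, whose authors trace it to \cite{DLX}. We give a full proof because our setting allows unbounded in-degree, functions that are constant on intervals, and no pass over the whole graph. As in a hollow heap, a key decrease creates a new record and leaves the old one in place.

We use two data structures. Hollow heaps \cite{HKTZ} support insertion and key decrease in $O(1)$ time and deletion of the minimum in logarithmic amortized time. Selectable heaps \cite{SZ} support insertion and finding the minimum in $O(1)$ amortized time, and extraction of the $q$ smallest of $p$ items in $O(q\log(2p/q))$ amortized time.

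Let $\lambda=\lceil\lg\lg n\rceil$ and $\delta=\min\{\lceil m/n\rceil,\lambda\}$. As we meet each vertex, we treat it as a chain of \emph{nodes} joined by identity arcs, each node keeping at most $\delta$ of the original arcs. Out-degrees are then at most $\delta+1$. The ball has at most $\nu=n+m/\delta$ nodes, and $\nu\delta=O(m)$. Set
\[t=\Bigl\lceil\sqrt{(\lambda/\delta)\lg n}\Bigr\rceil,\qquad k=\lceil t/\lambda\rceil,\qquad R=2^t.\]
Let $h$ be the least non-negative integer with $R^{2h+2}>\nu$. Then $h+1=O((\log n)/t)$ and $R\ge k(h+1)$.

\subsection{The algorithm}

Each node $v$ has a \emph{label} $\ell(v)$, which is $\infty$ or the arrival time of a walk to $v$. Whenever the label decreases, it receives a new positive serial number. The \emph{key} of $v$ is the pair (label, serial number), ordered lexicographically. We write $\bar\beta$ for the first component of a pair $\beta$. An arc $e=(u,v)$ with $\ell(u)<\infty$ has \emph{value} $f_e(\ell(u))$, and it is \emph{violated} if its value is less than $\ell(v)$.

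A \emph{token} records a node and the key that it had when the token was created. The token is \emph{full} while the node has this key, and \emph{hollow} afterwards. A node with a finite label is in one of three states. It is \emph{pending} if it has a full token. It may be \emph{parked} at an active call, as described below. Or it is \emph{finished}. To finish $u$, process each violated arc $(u,v)$ by lowering $\ell(v)$ to its value and creating a token for $v$, which becomes pending.

A call $\op{explore}(j,\beta,S)$ has a level $j$, a bound $\beta$, and an input $S$. The input is the set of all existing tokens with keys less than $\beta$, and $|S|\le R^{2j+1}$. We give the source label $0$ and a token, and call $\op{explore}$ with level $h$ and bound $(\Delta,0)$. A call does the following.

\begin{enumerate}
\item If $j=0$, destroy the hollow tokens of $S$ and make each other token a group. If $j>0$, form groups as described below. Put the groups in a selectable heap, keyed by their least tokens.
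\item While the heap is non-empty and fewer than $R^{2j+2}$ nodes have been finished during this call (including its subcalls), do one of the following.
\begin{itemize}
\item If $j=0$, extract and destroy the least token. If it was full, finish its node.
\item If $j>0$, extract the $R^{2j-2}$ least groups, or all groups if there are fewer. Let $\beta_1$ be the least key left in the heap, or $\beta$ if there is none. Move the tokens with keys less than $\beta_1$ from the extracted groups to a set $S_1$, and reinsert the groups that are still non-empty. Call $\op{explore}(j-1,\beta_1,S_1)$.
\end{itemize}
Insert each token thus created or returned as a group of its own, a \emph{single}, if its key is less than $\beta$. Otherwise set it aside.
\item Let $\beta'$ be the least key in the heap, or $\beta$ if the heap is empty. Finish each node still parked at this call whose key is less than $\beta'$. Give each other such node a token with its current key. Return the tokens in the heap, those set aside, and those created in this step.
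\end{enumerate}
The call is \emph{complete} if the heap is empty in Step 3, and \emph{truncated} otherwise.

To form groups, we grow an undirected forest $F$, initially empty. Take the tokens of $S$ in turn, destroying any that is hollow when its turn comes. If the node $v$ of a full token is not in $F$, run Dijkstra's algorithm from $v$, starting at time $\ell(v)$, with temporary labels and a hollow heap. This \emph{trial} follows an arc into $x$ only if the arrival time is less than both $\bar\beta$ and $\ell(x)$. It ends in one of two ways.
\begin{itemize}
\item It reaches a node of $F$, or it has reached $k$ nodes. Stop at once. Add to $F$ the nodes reached and the arcs by which they were first reached, and discard the temporary labels.
\item It runs out of nodes first, and \emph{fails}. Destroy the token of $v$. Make the temporary labels of the other reached nodes permanent, and park all reached nodes, including $v$, at this call.
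\end{itemize}
A trial takes $O(\delta+\log k)=O(\lambda)$ time per node reached.

Every tree of $F$ has at least $k$ nodes. Cut the preorder list of each tree into segments of $k$ nodes, the last possibly shorter. The surviving tokens on each segment form a group, unless there are none. There are at most $2|F|/k$ groups, each with at most $k$ tokens, where $|F|$ counts nodes. The nodes of a segment lie on one stretch of the depth-first tour of their tree, and these stretches together use each arc at most twice.

Throughout Step 2, all tokens with keys less than $\beta$ are in the groups of this call or in the custody of its current subcall. Also $|S_1|\le kR^{2j-2}\le R^{2j-1}$. So each subcall meets its precondition, and its bound is at most $\beta$.

\subsection{Analysis}

A node parked at a call with bound $\beta$ has key less than $\beta$, and each violated arc leaving it has value at least $\bar\beta$. This holds when the trial fails. It continues to hold because a node whose label decreases becomes pending or is parked anew.

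\begin{lemma}\label{lem:correct}
Suppose that $\gamma$ is at most every token key and at most the bound of every active call. Then $\ell(v)=d(v)$ whenever $\ell(v)\le\bar\gamma$ or $d(v)<\bar\gamma$.
\end{lemma}

\begin{proof}
The tail of a violated arc is pending or parked, so its value is at least $\bar\gamma$. Suppose $\ell(v)>d(v)$. Take a path to $v$ that reaches each of its nodes at the earliest possible time. The first node on it with a wrong label is entered by a violated arc of value at most $d(v)$. Hence $\ell(v)>d(v)\ge\bar\gamma$.
\end{proof}

Apply the lemma with $\gamma$ equal to the extracted key at level $0$, and with $\gamma=\beta'$ in Step 3. It shows that a node is finished only when its label is correct. So each node is finished at most once, and only nodes of the ball are finished. The top call is therefore complete, and by the lemma it labels the whole ball correctly.

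Let $U(C)$ be the set of nodes finished during a call $C$. The sets $U(C)$ for the calls of one level are disjoint.

\begin{lemma}\label{lem:complete}
A complete call $C$ returns no token with key less than its bound $\beta$. The set $U(C)$ contains every node that has a full token in the input of $C$, and every node of the forest of $C$.
\end{lemma}

\begin{proof}
In Step 3, all nodes parked at $C$ are finished. The tokens that this creates have times at least $\bar\beta$ and new serial numbers, so their keys exceed $\beta$. This proves the first statement.

A node with a full token in the input is pending when $C$ begins, and its key stays below $\beta$. Any other node $x$ of the forest had $d(x)<\min\{\bar\beta,\ell(x)\}$ when a trial reached it. By Lemma~\ref{lem:correct}, its label decreases to $d(x)$ during $C$. In either case, when $C$ ends the node is not pending, by the first statement. Nor is it parked, since the ancestors of $C$ park nodes only before $C$ begins. So it was finished during $C$.
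\end{proof}

\begin{lemma}\label{lem:tokens}
The inputs of all truncated calls have total size at most $\nu/k$. The algorithm creates $O(m)$ tokens. Extracting and handling a group in Step 2 takes $O(t)$ amortized time, excluding the subcall.
\end{lemma}

\begin{proof}
A truncated call $C$ has $|S|\le|U(C)|/R$. Summing over the $h+1$ levels gives at most $(h+1)\nu/R\le\nu/k$. A call parks at most $k|S|$ nodes, so at most $\nu$ tokens are given to parked nodes. Finishing nodes creates at most $(\delta+1)\nu$ tokens.

By induction on the level $j$, we have $|U(C)|\le3R^{2j+2}$. Indeed, fewer than $R^{2j+2}$ nodes are finished before the last iteration of Step 2, at most $3R^{2j}$ in that iteration, and at most $k|S|$ in Step 3. The count in the previous paragraph, applied to $C$ and its descendants, shows that $O(\delta|U(C)|)$ tokens are created during $C$. So its heap never has more than $R^{2j+3}$ groups. Extraction therefore costs $O(\log R)=O(t)$ per group, and scanning a group costs $O(k)=O(t)$.
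\end{proof}

\begin{lemma}\label{lem:extract}
There are $O(m+(h+1)\nu/k)$ group extractions.
\end{lemma}

\begin{proof}
An extraction at level $0$ destroys a token, so there are $O(m)$ of these. Every other extraction moves at least one token to the input of a subcall.

Between two extractions of the same token as a single, it is returned by a call that had it as input. That call is truncated, by Lemma~\ref{lem:complete}. So singles account for $O(m)$ extractions, by Lemma~\ref{lem:tokens}.

Now consider an extraction of a group formed in Step 1 of a call $C$, and choose one token that it moves to the subcall $C_1$. If $C$ or $C_1$ is truncated, charge the extraction to the occurrence of this token in the input of the truncated call. If the token is hollow, $C_1$ destroys it, and we charge the token. These cases account for $O(m)$ extractions.

In the remaining case $C$ and $C_1$ are complete, and the node of the token is finished during $C_1$. Call an arc \emph{cut by $C$} if both of its ends are in $U(C)$ but no one subcall of $C$ finishes both. An arc is cut by at most one call, the lowest that finishes both ends. The stretch of the tour belonging to the group lies in $U(C)$, by Lemma~\ref{lem:complete}. So the number of subcalls that finish a node of the group is at most one plus the number of steps of the stretch along cut arcs.

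Thus the remaining extractions in $C$ number at most $2|U(C)|/k$ plus twice the number of arcs cut by $C$. The sum over all calls is at most $2(h+1)\nu/k+2(\delta+1)\nu$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:upper}:}
By Lemmas~\ref{lem:tokens} and~\ref{lem:extract}, extractions take $O(mt+(h+1)\nu\lambda)$ time. A failed trial, with the later handling of the nodes that it parks, takes $O(k\lambda)=O(t)$ time and destroys a token. Failed trials therefore take $O(mt)$ time in all.

The other trials of a call $C$ take $O(\lambda|F|)$ time. We have $|F|\le|U(C)|$, by Lemma~\ref{lem:complete} if $C$ is complete and because $|F|\le k|S|$ if it is truncated. These trials thus take $O((h+1)\nu\lambda)$ time in all.

A token returned by a call either was created during that call or was in the input of a truncated call. So returning and inserting tokens takes $O((h+1)m)$ time. Finishing nodes takes $O(m)$ time.

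Since $h+1=O((\log n)/t)$, $\nu=O(m/\delta)$, and $t^2\ge(\lambda/\delta)\lg n\ge\lg n$, each of these bounds is
\[O(mt)=O\bigl(m\sqrt{\log n}+\sqrt{mn\log n\log\log n}\bigr).\]
Every evaluation extends a walk from the source, so the algorithm is a label search.\hfill$\Box$

\section{Stronger models}\label{sec:limits}

Our lower bounds say what a faster shortest-path algorithm must do differently. We describe three abilities that a search lacks, each of which defeats our networks.

The first is freedom to process the whole graph. Our networks are acyclic, so they can be solved in time linear in their total size. That size is polynomially larger than the ball, because of the corridors. The bounds concern algorithms whose cost is measured by the region they report, as is that of Dijkstra's algorithm.

The second is reading the arcs that enter a vertex. These would lead from an item straight to the hubs along its address.

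The third is direct access to the arc data. An algorithm that can compare the closing times of gates need only keep the last gate of each item. One that can add lengths in any order can contract the path of each item in Section~\ref{sec:lengths}. Theorem~\ref{thm:lengths} shows that having ordinary lengths is not enough: an algorithm must also use them for something other than extending labels.

We leave open whether any superlinear lower bound holds when all three abilities are granted. Within our models two gaps remain. One is the factor of at most $\sqrt{\log\log n}$ for $m<n\log\log n$. The other is the exact cost of label search with ordinary lengths at intermediate densities.

\end{document}
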